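# The exact price of local adaptation for honest confidence bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patschkowski and Rohde constructed asymptotically honest confidence bands for a density whose width adapts to the local Hölder exponent $\beta$, up to a factor $(\log n)^\gamma$ with $\gamma>1/\beta_*$. We determine the optimal width on their class up to constants, for every exponent and every kernel they allow. In the main range the exact factor is $(\log n)^{1/(2\beta)}$. It drops to $(\log n)^{1/(2\beta+1)}$ if the regularity holds on a slightly larger neighbourhood, and on polynomial pieces the optimal width is $n^{-1/2}$. One explicit band attains all these rates and is honest at every sample size. The construction extends to a larger class containing analytic densities and cusps that the original assumption excludes.

## 1. Setting and previous results

We use the setting of Patschkowski and Rohde [PR], with the numbering of their 2016 preprint. We observe $n\ge4$ independent variables with a continuous density $p$. Fix $\alpha\in(0,1/2)$, $\beta_*,\varepsilon\in(0,1)$ and $L,M>0$.

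Fix a symmetric kernel $K$ of bounded variation, supported in $[-1,1]$, of order $l\ge1$. That is, $\int K=1$, $\int x^jK=0$ for $1\le j\le l$, and $\int x^{l+1}K\ne0$. Put
$$\beta^*=l+1,\qquad \Omega=(-\varepsilon,1+\varepsilon),\qquad K_g=g^{-1}K(\cdot/g),\qquad \mathcal B_gf=K_g*f-f.$$

A *dyadic number* is a number $2^{-j}$ with $j\ge0$ an integer. Let $h_0$ be the largest one not exceeding $\min(1/4,\varepsilon/2)$. Write $B(t,r)=(t-r,t+r)$, and $\|f\|_U$ for the supremum norm on $U$. Let $\Pi$ be the polynomials of degree at most $l$, and let $E_f(U)=\inf_{P\in\Pi}\|f-P\|_U$.

With $k$ the largest integer strictly below $\min(\beta,\beta^*)$, set
$$\|f\|_{\beta,U}=\sum_{j=0}^k\|f^{(j)}\|_U+\sup_{x\ne y\in U}\frac{|f^{(k)}(x)-f^{(k)}(y)|}{|x-y|^{\beta-k}}.$$
For $\beta>\beta^*$ this is finite only if $f\in\Pi$ on $U$. It then does not depend on $\beta$, which defines it for $\beta=\infty$. Other expressions at $\beta=\infty$ are read as limits.

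For $\lambda\ge1$, let $\mathscr P(\lambda)$ be the set of densities with $\|p\|_{\beta_*,\Omega}\le L$ and $p\ge M$ on $\Omega$ that satisfy the following local self-similarity condition.

> **(A)** For every $t\in[0,1]$ and dyadic $h\le h_0$ there are $u\in\{h,2h\}$ and $b\in[\beta_*,\beta^*]\cup\{\infty\}$ such that $\|p\|_{b,B(t,u)}\le L$ and
> $$\|\mathcal B_gp\|_{B(t,u-g)}\ge g^b/\lambda\quad\text{for all dyadic }g\le u/8.$$

The class of [PR] is $\mathscr P(\log n)$. With $\tilde n=\lfloor n/2\rfloor$, put
$$\delta=\frac{\log\tilde n}{\tilde n},\qquad h_\beta=h_0\delta^{1/(2\beta+1)},\qquad r_\beta=\delta^{\beta/(2\beta+1)}.$$
Their local exponent is $\beta_{n,p}(t)=\sup\{\beta:\|p\|_{\beta,B(t,h_\beta)}\le L\}$.

A *band* is a family of random intervals $C_n(t)$, $t\in[0,1]$. It is *honest* over a class if, for every $p$ in the class, it contains $p(t)$ for all $t$ with probability at least $1-\alpha$. It is *asymptotically honest* if this holds up to a uniform $o(1)$.

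**Previous results.** The main theorem of [PR] (Theorem 3.12 with Corollary 3.7) gives a band that is asymptotically honest over $\mathscr P(\log n)$. With probability tending uniformly to one, it satisfies
$$|C_n(t)|\le r_{\beta_{n,p}(t)}(\log n)^\gamma\quad\text{for all }t\in[0,1].\tag{1}$$
Their proof gives $\gamma\ge\frac12c_1\log2$ for a tuning constant $c_1>2/(\beta_*\log 2)$, so $\gamma>1/\beta_*$. Their lower bounds have order $n^{-\beta/(2\beta+1)}$ and concern the rectangular kernel and $\beta\le1$.

Ročková and Rousseau [RR] later obtained locally adaptive bands in white noise, for exponents at most one, under a pointwise self-similarity condition. Their widths also contain a diverging factor.

Some restriction of the class is necessary [L], and self-similarity conditions go back to [PT, GN]. For *global* adaptation with a fixed self-similarity constant, the rate $r_\beta$ is attained in [B, CCK]. Armstrong [Ar] showed, in white noise, that the exact global price of a fixed self-similarity constant $1/\lambda$ is the factor $\lambda^{1/(2\beta+1)}$. I know of no earlier improvement of (1) on the class of [PR], and of no matching bounds for the local problem.

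## 2. New results

Let $\bar\beta=\beta^*+(\log n)^{-1/2}$ and define
$$\Psi(\beta)=\begin{cases}r_\beta,&\beta=\beta_*,\\ \lambda^{1/(2\beta)}r_\beta,&\beta_*<\beta\le\bar\beta,\\ r_\beta,&\bar\beta<\beta<\infty,\\ n^{-1/2},&\beta=\infty.\end{cases}$$
The margin $\bar\beta-\beta^*$ serves only to make the upper bound uniform in $\beta$. To describe regularity on a neighbourhood of radius $R$, put
$$R_\beta=(\delta\lambda^{1/\beta})^{1/(2\beta+1)},\qquad \psi(\beta,R)=\Big(\frac{\delta\lambda^{1/\beta}}{\min(R,R_\beta)}\Big)^{1/2}.$$
Then $\psi(\beta,h_\beta)=h_0^{-1/2}\lambda^{1/(2\beta)}r_\beta$, whereas $\psi(\beta,R)=R_\beta^\beta=\lambda^{1/(2\beta+1)}r_\beta$ for $R\ge R_\beta$.

**Theorem 1 (upper bounds).** For every $n\ge4$ and $1\le\lambda\le\log n$ there is a band $C_n$ that is honest over $\mathscr P(\lambda)$ and has the following property. There are constants $C,n_0$, depending only on $K,\beta_*,\varepsilon,L$, such that for $n\ge n_0$, $\alpha'\in[1/n,\alpha]$ and $p\in\mathscr P(\lambda)$, the following hold simultaneously in $t,\beta,R$ with probability at least $1-\alpha'$.

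- (a) If $\beta_*\le\beta<\infty$ and $\beta_{n,p}(t)\ge\beta$, then $|C_n(t)|\le C\Psi(\beta)$.
- (b) If $\beta_{n,p}(t)=\infty$, then $|C_n(t)|\le C\sqrt{\log(1/\alpha')/n}$.
- (c) If $\beta_*\le\beta\le\beta^*$, $h_\beta\le R\le h_0$ and $\|p\|_{\beta,B(t,R)}\le L$, then $|C_n(t)|\le C\psi(\beta,R)$.

**Theorem 2 (matching lower bounds).** Assume the nondegeneracy condition $M<\min\{L,(1+2\varepsilon)^{-1}\}$, and fix $\beta\in[\beta_*,\infty]$. There are $c,\lambda_0>0$ with the following property. Let $\lambda=\lambda_n\in[\lambda_0,\log n]$, with $\lambda=\log n$ if $\beta\in\{1,\dots,\beta^*\}$. Let $C_n$ be any band that is asymptotically honest over $\mathscr P(\lambda)$.

- (a) There are $p_n\in\mathscr P(\lambda)$ and finite sets $T_n\subset[0,1]$ with $\beta_{n,p_n}\ge\beta$ on $T_n$ such that
$$\liminf_n\ \mathbb P_{p_n}\Big(\max_{t\in T_n}|C_n(t)|\ge c\Psi(\beta)\Big)\ge1-2\alpha.$$
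For $\beta=\infty$ the right side is replaced by $(1-2\alpha)/2$.
- (b) If $\beta_*<\beta\le\beta^*$ and $R=R_n\in[h_\beta,h_0]$, the same holds with $\psi(\beta,R)$ in place of $\Psi(\beta)$, and with $\|p_n\|_{\beta,B(t,R)}\le L$ for all $t\in T_n$.

On the class of [PR], the optimal worst-case widths are therefore as follows, up to constants.

| Regularity at $t$ | Optimal width |
|---|---|
| local exponent $\beta=\beta_*$ | $r_\beta$ |
| local exponent $\beta\in(\beta_*,\beta^*]$ | $r_\beta(\log n)^{1/(2\beta)}$ |
| local exponent $\beta\in(\beta^*,\infty)$ | $r_\beta$ |
| local exponent $\infty$ | $n^{-1/2}$ |
| exponent $\beta\in(\beta_*,\beta^*]$ on a fixed neighbourhood | $r_\beta(\log n)^{1/(2\beta+1)}$ |

In particular, (1) holds up to a constant with $\gamma=1/(2\beta_*)$. Taking $\beta$ close to $\beta_*$ in Theorem 2 shows that no smaller $\gamma$ is possible. The local price $\lambda^{1/(2\beta)}$ is of strictly larger order than Armstrong's global price $\lambda^{1/(2\beta+1)}$.

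### A larger class

Write $f_I$ for the average of $f$ over an interval $I$. Let $C_l$ be a constant such that
$$\|P\|_{[0,l+1]}\le C_l\max_{0\le i\le l}|P_{[i,i+1]}|\qquad(P\in\Pi).$$
It exists because a polynomial whose $l+1$ averages vanish has $l+1$ zeros. Put $A=2C_l$.

Let $\mathcal J$ be the set of closed dyadic intervals $J\subset[0,1]$ of length at most $h_0$. If $J$ has midpoint $t_J$ and length $h$, let $J^*=B(t_J,2h)\subset\Omega$. For a power of two $m\ge2$, cut $J^*$ into dyadic *bins* $I$ of length $h/m$, and put $[f]_{J,m}=\max_I|f_I|$. This is nondecreasing in $m$.

Given $\Lambda\ge1$ and $N\ge l+1$, let $N_b$ be the least power of two that is at least $\max(N,\Lambda^{1/b})$. Let $\mathcal R(\Lambda,N)$ be the set of continuous densities satisfying:

> **(B)** For every $J\in\mathcal J$ there is $b\in[\beta_*,\beta^*]\cup\{\infty\}$ such that
> $$\max\{\|p-P\|_J,\ |J|^b/\Lambda\}\le A\,[p-P]_{J,N_b}\quad\text{for all }P\in\Pi.$$

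For $b=\infty$ this says only that a histogram detects the deviation of $p$ from each polynomial. Condition (B) involves no Hölder norm and no lower bound on $p$. Finally, put
$$z_\alpha(g)=\frac{\log(12/(\alpha g^2))}{ng}.$$

**Theorem 3.** The band $\hat C$ defined in Section 3 and the class $\mathcal R(\Lambda,N)$ have the following properties.

- (a) $\hat C$ is honest over $\mathcal R(\Lambda,N)$ for every $n$.
- (b) For every continuous density $p$ and every $\alpha'\in(0,\alpha]$, with probability at least $1-\alpha'$,
$$|\hat C(t)|\le2A\inf_{J\in\mathcal J:\ t\in J,\ |J|\ge1/n}\Big\{E_p(J^*)+6\sqrt{\|p\|_{J^*}z_J}+14z_J\Big\}\quad\text{for all }t,$$
where $z_J=z_{\alpha'}(|J|/N_{\beta_*})$.
- (c) $\mathscr P(\lambda)\subset\mathcal R(C_*\lambda,N)$ for every $N\ge l+1$, where
$$C_*=8^{\beta^*}(1+\|K\|_1)\max\{1,(A+2)L(l+1)^{\beta^*}\}.$$
- (d) Suppose $p$ is real analytic near $\overline\Omega$, or equals a cusp $a+a'|x-x_0|^\theta$ on $\Omega$, with $a'\ne0$, $x_0\in[0,1]$ and $0<\theta<1$. Then $p\in\mathcal R(\Lambda,N)$ for all $\Lambda$ and all sufficiently large $N$.

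Part (d) includes densities that violate (A) for every $\lambda$.

- If $p\notin\Pi$ is analytic and $p^{(l+1)}(t)=0$ for some $t\in[0,1]$, then $|\mathcal B_gp|=o(1)g^{\beta^*}$ on shrinking balls around $t$, so (A) fails. For $l=1$ this excludes every normal density with an inflection point in $[0,1]$.
- For a cusp, take $|t-x_0|=4h$. Letting $g\to0$ in (A) forces $b=\beta^*$, but $\|p\|_{\beta^*,B(t,h)}\to\infty$ as $h\to0$.

**Sources of ideas.** Deriving bands from simultaneous linear constraints is familiar from [HS, D, DKM]. Bounding the bias instead of undersmoothing follows [B, CCK, Ar]. The lower bounds use the usual testing argument [L, HN] and a small shift of the exponent, as in [Ar]. Lemma 5 develops the recursive correction used for the rectangular kernel in [PR, Proposition 3.4].

## 3. The band and the proof of Theorem 3

For a dyadic interval $I\subset[-1,2]$ of length at most one, let
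$$\hat p_I=\frac{\#\{i:X_i\in I\}}{n|I|},\qquad \hat\sigma_I=3\sqrt{\hat p_I\,z_\alpha(|I|)}+4z_\alpha(|I|).$$
For $J\in\mathcal J$ and a power of two $m\ge 2$, solve the linear program
$$\hat D_{J,m}=\min_{P\in\Pi}\max_I\big(|\hat p_I-P_I|+\hat\sigma_I\big),$$
where $I$ runs over the bins of $J^*$ of length $|J|/m$. Let $\hat P_{J,m}$ be the minimizer of least $L^2(J)$ norm.

Call $b\in[\beta_*,\beta^*]\cup\{\infty\}$ *plausible for $J$* if $|J|^b/\Lambda\le A\hat D_{J,N_b}$. The value $\infty$ is always plausible. Let $m(J)$ be the largest $N_b$ over plausible $b$, and define
$$\hat C(t)=\bigcap_{J\in\mathcal J:\ t\in J,\ |J|\ge1/n}\Big[\hat P_{J,m(J)}(t)\pm A\hat D_{J,m(J)}\Big].$$
The empty set has length zero, and an intersection over no intervals is $\mathbb R$. Only finitely many linear programs are needed.

**Concentration.** Let $\mathcal E_\alpha$ be the event that
$$|\hat p_I-p_I|\le\sqrt{2p_Iz}+z,\qquad z=z_\alpha(|I|),$$
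for all the intervals $I$ above. By Bernstein's inequality, its complement has probability at most $\sum_{j\ge0}3\cdot2^j\cdot\alpha4^{-j}/6=\alpha$.

On $\mathcal E_\alpha$, the error $d=|\hat p_I-p_I|$ satisfies
$$d\le\sqrt{2\hat p_Iz}+\sqrt{2dz}+z\le\sqrt{2\hat p_Iz}+d/2+2z.$$
Also $\hat p_I\le(\sqrt{p_I}+\sqrt z)^2$. Hence
$$|\hat p_I-p_I|\le\hat\sigma_I\le3\sqrt{p_Iz}+7z.\tag{2}$$

**Proof of (a).** On $\mathcal E_\alpha$, (2) gives $[p-\hat P_{J,m}]_{J,m}\le\hat D_{J,m}$ for all $J,m$. Fix $J$ and take $b$ from (B). Choosing $P=\hat P_{J,N_b}$ in (B) shows that $b$ is plausible, so $m(J)\ge N_b$. For $P=\hat P_{J,m(J)}$ we then obtain
$$\|p-P\|_J\le A[p-P]_{J,N_b}\le A[p-P]_{J,m(J)}\le A\hat D_{J,m(J)}.$$
So every interval in the intersection contains $p(t)$.

**Proof of (b).** Replacing $\alpha$ by $\alpha'$ increases $\hat\sigma_I$. Thus (2) at level $\alpha'$ shows that on $\mathcal E_{\alpha'}$,
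$$\hat D_{J,m}\le E_p(J^*)+6\sqrt{\|p\|_{J^*}\,z_{\alpha'}(|J|/m)}+14z_{\alpha'}(|J|/m).\tag{3}$$
Since $m(J)\le N_{\beta_*}$ and $z_{\alpha'}$ is decreasing, (b) follows.

The remaining parts use the following criterion.

**Lemma 4.** Cut an interval $U$ into at least $l+1$ equal bins $I$. Let $\omega$ be the largest value of $E_p(Q)$ over unions $Q$ of $l+1$ consecutive bins. If $(A+2)\omega\le E_p(U)$, then $\|p-P\|_U\le A\max_I|(p-P)_I|$ for all $P\in\Pi$.

*Proof.* Let $T\in\Pi$ be a best approximation of $p$ on $Q$. Then
$$\|p-P\|_Q\le\omega+C_l\max_{I\subset Q}|(T-P)_I|\le(C_l+1)\omega+C_l\max_I|(p-P)_I|.$$
Maximize over $Q$ and use $(C_l+1)\omega\le E_p(U)/2\le\|p-P\|_U/2$. ∎

**Proof of (c).** Let $\Lambda=C_*\lambda$ and $h=|J|$. Take $u,b$ from (A) at $(t_J,h)$. The interval $U=B(t_J,u)$ lies between $J$ and $J^*$, and up to endpoints it is a union of bins of length $h/N_b$.

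If $b=\infty$, then $\omega=0$ and Lemma 4 gives (B).

Let $b<\infty$. Since $\mathcal B_g$ annihilates $\Pi$, condition (A) with $g=u/8$ gives
$$E_p(U)\ge\frac{h^b}{8^{\beta^*}(1+\|K\|_1)\lambda}.$$
Taylor's theorem and $N_b^b\ge\Lambda$ give $\omega\le L(l+1)^{\beta^*}h^b/\Lambda$. By the choice of $C_*$, both $(A+2)\omega$ and $h^b/\Lambda$ are at most $E_p(U)$. Since $E_p(U)\le\|p-P\|_U$, Lemma 4 gives (B).

**Proof of (d).** The case $p\in\Pi$ on $\Omega$ is immediate from Lemma 4. Otherwise, put $f_J(x)=p(t_J+hx)$ on $[-2,2]$, where $h=|J|$. It suffices to find $P_J\in\Pi$ such that the functions $(f_J-P_J)/E_p(J^*)$ are equicontinuous. Indeed, Lemma 4 then applies on every $J^*$ once $N$ is large, and gives (B) with $b=\infty$.

Suppose $p$ is analytic. By compactness there is $k>l$ such that $\max_{l<j\le k}|p^{(j)}|$ is bounded away from zero on $[0,1]$. Let $P_J$ be the Taylor polynomial of $f_J$ of degree $l$ at zero. Then
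$$f_J-P_J=q_J+O(h^{k+1})\quad\text{in }C^1[-2,2],$$
where $q_J\in\operatorname{span}(x^{l+1},\dots,x^k)$ has norm at least $ch^k$. On this span, the $C^1$ norm and the uniform distance to $\Pi$ are equivalent norms. Hence $\|f_J-P_J\|_{C^1}\le CE_p(J^*)$ for small $h$. The finitely many other $J$ have $E_p(J^*)>0$.

For a cusp, $f_J$ is a constant plus a multiple of $|x-z|^\theta$ for some $z$. For $|z|\le4$, the functions $|x-z|^\theta$ form a compact subset of $C[-2,2]$ disjoint from $\Pi$. For $|z|>4$, the derivative $f_J^{(l+1)}$ has constant sign and varies by a bounded factor. A finite difference of order $l+1$ then gives $E_p(J^*)\ge c\|f_J^{(l+1)}\|_{[-2,2]}$, and the Taylor polynomial works again. ∎

## 4. Proof of Theorem 1

Take $\Lambda=C_*\lambda$ and $N=l+1$. For each $t$, fix $J_t\in\mathcal J$ containing $t$ with $h_{\beta_*}/2<|J_t|\le h_{\beta_*}$, and put
$$C_n(t)=\hat C(t)\cap\big[\hat p_{J_t}\pm(\hat\sigma_{J_t}+L|J_t|^{\beta_*})\big].$$
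For $p\in\mathscr P(\lambda)$, both sets contain $p(t)$ on $\mathcal E_\alpha$. This proves honesty.

Now work on $\mathcal E_{\alpha'}$, with $n$ large. The second interval has length at most $Cr_{\beta_*}$ by (2), which proves (a) for $\beta=\beta_*$.

We use only intervals $J$ of length $h\ge h_{\beta_*}/6\ge1/n$. For these, $N_b\le C\lambda^{1/b}$ gives $z_{\alpha'}(h/N_b)\le C\delta\lambda^{1/b}/h\le1$. Since $p\le L$ on $\Omega$, (3) yields
$$\hat D_{J,N_b}\le E_p(J^*)+C(\delta\lambda^{1/b}/h)^{1/2}.\tag{4}$$

If $\|p\|_{\beta,B(t,R)}\le L$, Taylor's theorem gives
$$E_p(B(t,\rho))\le L\rho^\beta\quad(\rho<R),\tag{5}$$
and the left side vanishes when $\beta>\beta^*$. Approximating the supremum that defines $\beta_{n,p}(t)$ shows that the same conclusions hold with $R=h_\beta$ whenever $\beta_{n,p}(t)\ge\beta$.

**Case $\beta\le\bar\beta$.** Assume (5) with $h_\beta\le R\le h_0$. Write $R'=\min(R,R_\beta)$ and $\psi=\psi(\beta,R)$. Since $R'\ge h_\beta$,
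$$1\le\psi/(R')^\beta=(R_\beta/R')^{\beta+1/2}\le C\lambda^{1/(2\beta)}.\tag{6}$$
Choose $J\ni t$ of length $h\in[R'/6,R'/3)$. Then $J^*\subset B(t,5h/2)$, so (4)–(6) give
$$\hat D_{J,N_b}\le C\psi\max\{1,\lambda^{1/(2b)-1/(2\beta)}\}.\tag{7}$$

We claim that the maximum is bounded for every plausible $b$. This is clear if $b\ge\beta$. If $b<\beta$ is plausible, then (6) and (7) give
$$h^b\le A\Lambda\hat D_{J,N_b}\le C\lambda^{1+1/(2\beta_*)}h^\beta.$$
Since $h\le R_\beta\le n^{-c}$, this implies $\beta-b\le C\log\log n/\log n$. Therefore
$$\lambda^{1/(2b)-1/(2\beta)}\le\exp\{C(\log\log n)^2/\log n\}\le C.$$
Thus $|\hat C(t)|\le C\psi$. This proves (c), and taking $R=h_\beta$ proves (a) in this range.

**Case $\bar\beta<\beta\le\infty$.** Choose $J\ni t$ of length $h\in[h_\beta/6,h_\beta/3)$. Then $E_p(J^*)=0$. If a finite $b$ were plausible, (4) would give
$$h^{\beta^*}\le h^b\le C\lambda^{1+1/(2\beta_*)}(\delta/h)^{1/2},$$
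and so $h^{2\beta^*+1}\le\delta(\log n)^C$. But $h\ge h_{\bar\beta}/6$ implies $h^{2\beta^*+1}\ge c\delta e^{c\sqrt{\log n}}$, a contradiction for large $n$.

Hence only $b=\infty$ is plausible, and (4) gives $|\hat C(t)|\le C(\delta/h)^{1/2}\le Cr_\beta$. If $\beta=\infty$, then $h/N_\infty$ is a constant, and (3) gives (b). ∎

**Remark.** For $\lambda=\log n$ one may instead take $N=\max(l+1,\Lambda^{1/\beta^*})\to\infty$. The width bounds for $\beta\le\beta^*$ are unchanged, because $N_b\le C\lambda^{1/\beta}$ still holds for all $b\ge\beta$. By Theorem 3(d), $\hat C$ then also has coverage $1-\alpha$ at every analytic or cusp density, for all large $n$.

## 5. Proof of Theorem 2

We hide a narrow spike at one of many sites. The main task is to verify (A) on every ball and at every scale, for an arbitrary kernel. Constants may now also depend on $M,\beta,\alpha$.

### 5.1 Reduction to testing

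Write $\|f\|_b=\|f\|_{b,\Omega}$ for the Hölder norms of the functions $F,\xi,\rho$ below; $\|K\|_1$ remains the $L^1$ norm. Separating $|x-y|\le1$ from $|x-y|>1$ shows that $\|f\|_{b'}\le3\|f\|_b$ for $b'\le b\le\beta^*$.

Fix $v$ and $\zeta\in(0,1)$ with
$$M<v-6\zeta<v+6\zeta<\min\{L,(1+2\varepsilon)^{-1}\}.$$
On $\Omega$, our hypotheses have the form
$$p_0=v+F,\qquad p_j=p_0+\xi_j\quad(1\le j\le m).$$
Here $\|F\|_e\le\zeta$ and $\|\xi_j\|_b\le\zeta$ for some $\beta_*\le b\le e\le\beta^*$. The $\xi_j$ have integral zero and disjoint supports in $[0,1]$.

These functions have a common extension outside $\Omega$ that makes them continuous densities. They exceed $M$ on $\Omega$, and their norms of exponents $\beta_*$ and $b$ are at most $L$. The norm of $p_0$ of exponent $e$ is also at most $L$. So membership in $\mathscr P(\lambda)$ reduces to (A).

Suppose all these densities lie in $\mathscr P(\lambda)$, that $\xi_j(t_j)=w$, and that
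$$m\to\infty,\qquad \frac nM\max_j\int\xi_j^2\le\tfrac12\log m.\tag{8}$$
Under $p_0$, the likelihood ratios of $p_j^{\otimes n}$ to $p_0^{\otimes n}$ have mean one and are uncorrelated. Their second moments are $(1+\int\xi_j^2/p_0)^n\le\sqrt m$. Their average therefore has variance at most $m^{-1/2}$. So the total variation distance between $p_0^{\otimes n}$ and the uniform mixture of the $p_j^{\otimes n}$ tends to zero.

The event that $p_j(t_j)\in C_n(t_j)$ for some $j$ has probability at least $1-\alpha-o(1)$ under the mixture, and hence under $p_0$. Intersecting it with coverage of $p_0$ gives
$$\mathbb P_{p_0}\big(\max_j|C_n(t_j)|\ge w\big)\ge1-2\alpha-o(1).\tag{9}$$

### 5.2 Roughening for an arbitrary kernel

Let $V$ be the total variation of $K$ on $\mathbb R$. Choose $\Gamma=2^\nu$, with an integer $\nu\ge5$, so large that
$$V/\Gamma+2(1+\|K\|_1)\Gamma^{-\beta_*}\le1/(2\nu).\tag{10}$$
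In particular $\Gamma^{-\beta_*}\le1/2$.

A *cell* is an interval $Q=[i\Gamma^{-k},(i+1)\Gamma^{-k}]\subset[0,1]$. It has midpoint $y_Q$ and $\Gamma$ children. Fix a smooth $\phi$ supported in $[-1/4,1/4]$ with $|\phi|\le1$, $\phi(0)=1$ and $\int\phi=0$. Put $\phi_Q=\phi((\cdot-y_Q)/|Q|)$.

Suppose $f$ is supported in $[0,1]$ and has integral zero on every cell of length $s$. Its primitive is then bounded by $s\sup|f|$, and integration by parts gives
$$\sup|K_g*f|\le V(s/g)\sup|f|.\tag{11}$$

Let $d(b)=\operatorname{dist}(b,\mathbb Z)$ and $C_0=2\nu\Gamma^{2\beta^*}$.

**Lemma 5.** Let $f$ be continuous, $a>0$, $b\in[\beta_*,\beta^*]\setminus\mathbb Z$, and let $\mathcal Q$ be any family of cells. There are $\theta_Q\in[-1,1]$ such that $\rho=C_0a\sum_{Q\in\mathcal Q}\theta_Q|Q|^b\phi_Q$ satisfies
$$|\mathcal B_g(f+\rho)(y_Q)|\ge ag^b\quad\text{for all }Q\in\mathcal Q\text{ and dyadic }g\in[\Gamma|Q|,\Gamma^2|Q|).$$
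Moreover $\|\rho\|_b\le Ca/d(b)$, with $C$ independent of $b$.

*Proof.* Let $a_k=C_0a\Gamma^{-kb}$, and let $\rho_k$ be the part of $\rho$ from cells of length $\Gamma^{-k}$. We choose the coefficients by induction on $k$.

For such a cell $Q$, consider the at most $\nu$ numbers $\mathcal B_g(f+\sum_{i<k}\rho_i)(y_Q)/a_k$, with $g$ in the stated range. Open intervals of radius $1/\nu$ around them cannot cover $[-1,1]$. Choose $\theta_Q$ at distance at least $1/\nu$ from all of them. Then
$$\mathcal B_g(f+\rho)(y_Q)=\Big[\mathcal B_g\Big(f+\sum_{i<k}\rho_i\Big)(y_Q)-a_k\theta_Q\Big]+K_g*\rho_k(y_Q)+\sum_{i>k}\mathcal B_g\rho_i(y_Q).$$
The bracket has modulus at least $a_k/\nu$. By (11) and (10), the other terms total at most $a_k/(2\nu)$. Finally $a_k/(2\nu)\ge ag^b$.

For the norm, let $q$ be the integer with $q<b<q+1$. We have $\sup|\rho_k^{(j)}|\le Ca\Gamma^{-k(b-j)}$ for $j\le q+1$. Summing over $k$ bounds the derivatives of order at most $q$ by $Ca/d(b)$. Also
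$$|\rho^{(q)}(x)-\rho^{(q)}(y)|\le Ca\sum_k\min\{\Gamma^{-k(b-q)},\,|x-y|\Gamma^{k(q+1-b)}\}\le\frac{Ca}{d(b)}|x-y|^{b-q},$$
by splitting the sum at $\Gamma^{-k}=|x-y|$. ∎

Given $b$ and $\lambda$, call $f$ *rough at $(x,g)$* if $|\mathcal B_gf(y)|\ge g^b/\lambda$ for some $y$ with $|y-x|\le g$. We use the following observation repeatedly. If $x\in B(t,h)$ and $f$ is rough at $(x,g)$ for all dyadic $g\le h/4$, then the lower bound in (A) holds with $u=2h$ and exponent $b$.

**Lemma 6 (spikes).** Let $F$ be continuous, $b$ as in Lemma 5, $Q$ a cell of length $s$, and $w\ge C_0s^b/\lambda$. There is $\xi$ supported in $Q$, with $\int\xi=0$, $\xi(y_Q)=w$ and $|\xi|\le2w$, such that:

- (i) $\|\xi\|_b\le C\{ws^{-b}+1/(\lambda d(b))\}$;
- (ii) $F+\xi$ is rough at $(x,g)$ for all $x\in Q$ and dyadic $g<\Gamma s$;
- (iii) $|K_g*\xi|\le2Vws/g$, and $|\mathcal B_g\xi(y_Q)|\ge3w/4$ for $g\ge\Gamma s$.

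*Proof.* Apply Lemma 5 to $f=F+w\phi_Q$, with $a=1/\lambda$ and the family of proper subcells of $Q$. Put $\xi=w\phi_Q+\rho$. Then $|\rho|\le C_0s^b/\lambda\le w$. Also $\rho(y_Q)=0$, because $y_Q$ is an endpoint of subcells at every level. Lemma 5 gives (i) and (ii). Part (iii) follows from (11) and (10). ∎

Call $[0,1]$ *live*, and recursively call the first and last children of a live cell live. There are $H^{-1/\nu}$ live cells of length $H$, and the gaps between them are at least $(\Gamma-2)H$. They define a Cantor set $Z$, which contains the endpoints of every live cell.

The next two constructions use a noninteger $b\in[\beta_*,\beta^*]$, a cell length $s$, and numbers $H<1$ and $w$ with
$$w=C_1H^b/\lambda,\qquad \max\Big\{\frac sH,\ \frac w{s^b},\ \frac1{\lambda d(b)}\Big\}\le\eta.\tag{12}$$
Here $C_1\ge C_0$ is a sufficiently large constant, and $\eta<1$ is a sufficiently small constant chosen after $C_1$. Neither depends on $b,H,s,\lambda$. Lemma 6 then applies and gives $\|\xi\|_b\le\zeta$.

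### 5.3 Construction I: flat windows in a rough background

Let $H$ be a cell length, and call the live cells of length $H$ *windows*. Let $S$ be the union of the other cells of length $H$. Let $F$ be the function $\rho$ of Lemma 5 for $f=0$, $a=2/\lambda$ and the family of all cells contained in $S$. Then $F=0$ off $S$, and $\|F\|_b\le\zeta$ by (12).

We claim that for dyadic $g<1$,
$$|\mathcal B_gF(y)|\ge2g^b/\lambda\quad\text{for some }y\in S\text{ with }|y-x|\le g,\tag{13}$$
whenever $x\in S$, or $x\in[0,1]$ and $g\ge\Gamma H$.

To see this, define $k$ by $\Gamma^{1-k}\le g<\Gamma^{2-k}$. If $g\ge\Gamma H$, take the second child of a cell of length $\Gamma^{1-k}$ containing $x$. It is not live and has length at least $H$, so it lies in $S$. If $g<\Gamma H$ and $x\in S$, take a cell of length $\Gamma^{-k}$ in $S$ containing $x$. In both cases the midpoint satisfies (13).

Thus $p_0=v+F$ satisfies (A). If $B(t,h)$ meets $S$, use $u=2h$ and exponent $b$. Otherwise $p_0$ is constant on $B(t,h)$, and we use $u=h$ and exponent $\infty$.

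For each window, let $Q$ be the cell of length $s$ whose left endpoint is the window's midpoint. Then $\operatorname{dist}(Q,S)\ge H/4$. Take $\xi$ from Lemma 6. Since $p_0+\xi=v$ off $S\cup Q$, condition (A) follows once we prove roughness at every $x\in S\cup Q$ and every dyadic $g\le h_0/4$. There are three cases.

1. *$x\in S$, or $g\ge\Gamma H$.* Take $y$ from (13). If $g<H/4$, then $\mathcal B_g\xi(y)=0$. Otherwise Lemma 6(iii) gives $|\mathcal B_g\xi(y)|\le8V\eta C_1(4g)^b/\lambda\le g^b/\lambda$, for $\eta$ small.

2. *$x\in Q$ and $g<\Gamma s$.* This is Lemma 6(ii).

3. *$x\in Q$ and $\Gamma s\le g<\Gamma H$.* The terms of $F$ from cells of length at least $\Gamma^2H$ vanish within distance $\Gamma^2H/4$ of $y_Q$. Hence $|F|\le4C_0(\Gamma H)^b/\lambda$ on $B(y_Q,\Gamma H)$. For $C_1$ large this gives $|\mathcal B_gF(y_Q)|\le w/4$. By Lemma 6(iii), $|\mathcal B_g(F+\xi)(y_Q)|\ge w/2\ge g^b/\lambda$.

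We obtain $H^{-1/\nu}$ alternatives in $\mathscr P(\lambda)$. At each site $t_j=y_Q$, the density $p_0$ is constant on $B(t_j,H/4)$.

### 5.4 Construction II: a globally Hölder background

**Lemma 7.** For $\beta\in(\beta_*,\beta^*]$ there are $F$ and $\kappa>0$ such that $\|F\|_\beta\le\zeta$, the function $v+F$ satisfies (A) for all $\lambda\ge1/\kappa$, and the following holds. If $t\in[0,1]$, $h\le h_0$ and $g\le h/4$ are dyadic, and $\operatorname{dist}(t,Z)\le2h$, then some $y\in B(t,h/2)$ satisfies
$$\operatorname{dist}(y,Z)\ge\kappa g,\qquad|\mathcal B_gF(y)|\ge\kappa g^\beta.\tag{14}$$

*Proof.* Throughout, $a>0$ is small enough that $\|F\|_\beta\le\zeta$.

*Noninteger $\beta$, or $\beta=\beta^*$.* For noninteger $\beta$, take $F$ from Lemma 5 with $f=0$, $b=\beta$ and all cells. For $\beta=\beta^*$, take $F=ax^{\beta^*}$, so that $|\mathcal B_gF|=a|\int x^{l+1}K|\,g^{\beta^*}$ everywhere.

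For any $t\in[0,1]$, define $k$ by $\Gamma^{1-k}\le g<\Gamma^{2-k}$. Let $y$ be the midpoint of the second child of a cell of length $\Gamma^{1-k}$ containing $t$. Then $|y-t|\le g$ and $\operatorname{dist}(y,Z)\ge g/(2\Gamma^2)$. This proves (14) for all $t$, and hence (A) with $u=h$.

*Integer $\beta\le l$.* Let $\mathcal G$ be the family of maximal cells $G$ with $\operatorname{dist}(G,Z)\ge8|G|$. They have disjoint interiors. Let $\varphi$ be the B-spline of degree $\beta$ with equally spaced simple knots and support $[-1/4,1/4]$. Put
$$F=a\sum_{G\in\mathcal G}|G|^\beta\varphi\big((\cdot-y_G)/|G|\big).$$
Then $\|F\|_\beta\le Ca$, and $F^{(\beta)}$ jumps by at least $ca$ in modulus at every knot. Since $K$ has bounded variation, $(K_g*F)^{(\beta)}$ is Lipschitz with constant $Ca/g$.

Let $z$ be a knot in $G$, and let $g\le2\Gamma^2|G|$. Consider the finite difference of order $\beta+1$ at the nodes $z-\beta\tau,\dots,z,z+\tau$, where $\tau=c'g$. For a small constant $c'$, these nodes lie in $G\cap B(z,g)$, and $z$ is the only knot in their range. The difference of $F$ has modulus at least $ca\tau^\beta/\beta!$. The difference of $K_g*F$ is at most $Ca\tau^{\beta+1}/g$. Decreasing $c'$ if necessary, we obtain
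$$|\mathcal B_gF(y)|\ge\kappa g^\beta\quad\text{for some }y\in G\cap B(z,g).\tag{15}$$

Suppose $\operatorname{dist}(t,Z)\le2h$. Take a cell containing $t$ of length in $(h/(8\Gamma),h/8]$. Its $(\Gamma/2)$-th child is at distance at least eight times its own length from $Z$, so it lies in some $G\in\mathcal G$. Then
$$h/(8\Gamma^2)\le|G|\le\operatorname{dist}(G,Z)/8\le17h/64,$$
and therefore $G\subset B(t,h/2)$. After decreasing $\kappa$, (15) gives (14), and hence (A) with $u=h$.

Suppose $\operatorname{dist}(t,Z)>2h$. If $B(t,h)$ contains no knot, then $F\in\Pi$ there, and (A) holds with exponent $\infty$. Otherwise it contains a knot $z$ of some $G$. Maximality of $G$ gives $h<\operatorname{dist}(z,Z)\le9\Gamma|G|$. So (15) applies to every $g\le h/4$, and gives (A) with $u=2h$. ∎

Take this $F$ and $p_0=v+F$. In addition to (12), assume
$$b<\beta,\qquad\lambda\ge1/\kappa,\qquad w=4\|K\|_1H^\beta.\tag{16}$$
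For each live cell $Q$ of length $s$, take $\xi$ from Lemma 6. We verify (A) for $p_0+\xi$ at a pair $(t,h)$.

If $B(t,2h)$ misses $Q$, the condition is inherited from $p_0$.

If $B(t,2h)$ meets $Q$ but $B(t,h)$ does not, then $B(t,2h)$ contains an endpoint of $Q$. Hence $\operatorname{dist}(t,Z)\le2h$, and (14) gives (A) with $u=h$ and exponent $\beta$.

If $B(t,h)$ meets $Q$, use $u=2h$ and exponent $b$. Let $g\le h/4$ be dyadic.

1. *$g<\Gamma s$.* Use Lemma 6(ii).

2. *$\Gamma s\le g<H$.* Taylor's theorem gives $|\mathcal B_gF(y_Q)|\le\|K\|_1g^\beta\le w/4$. Hence $|\mathcal B_g(F+\xi)(y_Q)|\ge w/2\ge g^b/\lambda$.

3. *$g\ge H$.* Here $\operatorname{dist}(t,Z)\le h+s\le2h$, so we can take $y$ from (14). For $\eta$ small, $\operatorname{dist}(y,Z)>s$, so $y\notin Q$, and $|\mathcal B_g\xi(y)|\le2V\eta w\le\kappa g^\beta/2$. For $C_1$ large,
$$|\mathcal B_g(F+\xi)(y)|\ge\frac\kappa2g^\beta\ge\frac\kappa2H^{\beta-b}g^b=\frac{\kappa C_1}{8\|K\|_1}\,\frac{g^b}\lambda\ge\frac{g^b}\lambda.$$

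We obtain at least $H^{-1/\nu}$ alternatives in $\mathscr P(\lambda)$, with $\|p_0\|_{\beta,\Omega}\le L$.

### 5.5 Choice of parameters

**The range $\beta_*<\beta\le\beta^*$.** It suffices to prove (b), since (a) is the case $R=h_\beta$. Put $R'=\min(R,R_\beta)$ and $w=c\,\psi(\beta,R)$, with $c\le1$ chosen below.

- If $R<R_\beta$, use Construction I with the cell length $H\in[4R,4\Gamma R)$.
- If $R\ge R_\beta$, use Construction II with $H$ defined by (16).

In both cases $H\asymp R'$ and $H\le4\Gamma R'$. Also $\log(1/H)\sim(\log n)/(2\beta+1)$.

Define $b$ by $w=C_1H^b/\lambda$. By (6), for $\lambda_0$ large,
$$\lambda^{1/2}\le H^{b-\beta}=\frac{\lambda w}{C_1H^\beta}\le\lambda^{2+1/(2\beta)}.$$
Thus $\beta-b\asymp\log\lambda/\log n$. For large $n$, the number $b$ is therefore a noninteger in $(\beta_*,\beta)$.

If $\beta$ is not an integer, then eventually $1/(\lambda d(b))\le2/(\lambda_0d(\beta))\le\eta$, for $\lambda_0$ large. If $\beta$ is an integer, then $\lambda=\log n$, and $1/(\lambda d(b))=O(1/\log\log n)$.

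Put $D=(C_1/\eta)^{1/\beta_*}$, and choose the cell length
$$s\in[DH\lambda^{-1/\beta},\ \Gamma DH\lambda^{-1/\beta}).\tag{17}$$
Then $ws^{-b}\le C_1D^{-b}\lambda^{b/\beta-1}\le\eta$, and $s/H\le\eta$ for $\lambda_0$ large. So (12) holds, as does (16) when Construction II is used. Finally,
$$\int\xi_j^2\le4w^2s\le16\Gamma^2Dc^2\delta,\qquad\log m\ge\frac{(1+o(1))\log n}{\nu(2\beta+1)}.$$
Hence (8) holds for $c$ small. The constants are chosen in the order $C_1,\eta,D,c,\lambda_0$. In both constructions $\|p_0\|_{\beta,B(t_j,R)}\le L$, so (9) proves (b).

**The case $\beta=\beta_*$.** Use Construction I with $b=\beta_*$. Choose the cell length $H$ so that $w=C_1H^b/\lambda\in(cr_\beta/\Gamma,cr_\beta]$, and choose $s$ by (17). Again (12) holds for $\lambda_0$ large. Moreover $s\le\Gamma Dw^{1/\beta}$, so $w^2s\le\Gamma Dc^2\delta$. As before, (8) holds for $c$ small, and (9) gives the claim.

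**The range $\beta^*<\beta<\infty$.** Take $F$ from Construction I with $b=\beta_*$ and $H\in[2h_\beta,2\Gamma h_\beta)$. Its construction and (13) need only that $\lambda_0$ is large.

Fix a smooth $\chi$ supported in $[-3/2,3/2]$, equal to one on $[-1/2,1/2]$, with integral zero. For each window $W$ other than the first and last, put
$$\xi_W=w\chi\big((\cdot-y_W)/H\big),\qquad w=cH^\beta\asymp r_\beta.$$
The supports are disjoint, and $p_0+\xi_W$ is locally constant on $\Omega\setminus S$.

We have $\|\xi_W\|_{\beta_*}\le CH^{\beta-\beta_*}=o(1/\lambda)$. Hence $|\mathcal B_g\xi_W|\le g^{\beta_*}/\lambda$ for large $n$, and (13) shows that $p_0+\xi_W$ satisfies (A). Also $\int\xi_W^2\le Cc^2\delta$ and $m=H^{-1/\nu}-2$, so (8) holds for $c$ small. Since $p_0$ is constant on $B(y_W,h_\beta)$, (9) gives the claim.

**The case $\beta=\infty$.** Let $p_0=v$ on $\Omega$. It has positive mass outside $\Omega$, so there is a continuous density $q\le Cp_0$ vanishing on $\Omega$. Put
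$$p_1=(1-cn^{-1/2})p_0+cn^{-1/2}q.$$
For large $n$, both densities lie in $\mathscr P(\lambda)$ and have local exponent $\infty$ everywhere on $[0,1]$.

The $\chi^2$-divergence of their $n$-fold products is at most $e^{Cc^2}-1$. For $c$ small, their total variation distance is therefore at most $(1-2\alpha)/2$. So, with $p_0$-probability at least $(1-2\alpha)/2-o(1)$, the interval $C_n(0)$ contains both $p_0(0)$ and $p_1(0)$. These differ by $cvn^{-1/2}$. ∎
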